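\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Ham}{\mathsf{H}}
\newcommand{\comp}{\mathrm{comp}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}

\title[The optimal power of normal velocity]{The optimal power of normal velocity in restriction estimates for quasimodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be an $O_{L^2}(h)$ quasimode of a semiclassical pseudodifferential operator with real symbol, and let $N$ quantise the velocity normal to a hypersurface $H$. Tacy proved that $\norm{Nu}_{L^2(H)}\lesssim\norm{u}_{L^2(M)}$. We show that $N$ can be replaced by $|N|^s$ for every $s>1/2$, for all smooth symbols and hypersurfaces. The estimate fails for $s=1/2$, even with logarithmic corrections. For the Laplacian we show that a conjecture of Galkowski is false as stated, and true with any larger exponent. We also obtain sharp unweighted restriction bounds under finite type conditions in all dimensions.
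\end{abstract}
\maketitle

Let $u$ satisfy $(-h^2\Delta_g-1)u=0$ on a compact Riemannian manifold $(M,g)$, and let $H$ be an interior hypersurface. The norm $\norm{u}_{L^2(H)}$ can be as large as $h^{-1/4}\norm{u}_{L^2(M)}$ \cite{BGT}. The Neumann data, on the other hand, are bounded, by work of Tataru \cite{Tat} and Christianson--Hassell--Toth \cite{CHT}. Tacy \cite{T} extended the latter bound to quasimodes of an arbitrary real symbol $p(x,\xi)$. If $\rho$ is a defining function for $H$, the normal velocity is
$$\nu=\{p,\rho\}=\nabla_\xi p\cdot\nabla_x\rho,$$
and her theorem states that
\begin{equation}\label{tacy}
\norm{\nu(x,hD)u}_{L^2(H)}\lesssim\norm{u}_{L^2(M)}.
\end{equation}

The classical flow suggests that more is true. A trajectory crossing $H$ with normal velocity $\nu$ spends time proportional to $|\nu|^{-1}$ in a thin neighbourhood of $H$, so the natural weight is $|\nu|^{1/2}$. In \cite{T} such weights are studied where $|\nu|\geq h^{1/3}$. The remaining tangential region is treated beyond \eqref{tacy} only when $\partial_{\xi_1}^2p\neq0$ (in coordinates with $\rho=x_1$), and the general case is posed there as an open question. Galkowski \cite{G} considered symbols with strictly convex characteristic sets. For the Laplacian his weights are powers of $1+h^2\Delta_H$, which corresponds to $\nu^2$. He obtained every exponent greater than $1/4$ outside an $h^{2/3}$ neighbourhood of the glancing set, and up to the glancing set when $H$ is curved or totally geodesic. He conjectured \cite[Remark 1]{G} that the exponent $1/4$, regularised at scale $h$, is admissible for every $H$.

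In this paper we determine the admissible powers in the generality of \eqref{tacy}. Throughout, $M$ is compact without boundary and $p\in C^\infty(T^*M)$ is real. The set $H$ is a compact piece of a smooth hypersurface, and $\rho\in C^\infty(M)$ is real with $\rho=0$ and $d\rho\ne0$ on $H$. We write $\Psi^0$ for the semiclassical pseudodifferential operators of order zero and $\Psi^{\comp}$ for the compactly microlocalised ones; see \cite{Z} for their calculus.

\begin{defin}
A family $u=u(h)$ is localised in a compact set $\K\subset T^*M$ if $Eu=u+O_{C^\infty}(h^\infty)$ for every $E\in\Psi^{\comp}$ that is microlocally the identity near $\K$. It is an $O_{L^2}(h)$ quasimode if $\norm{p(x,hD)u}_{L^2(M)}\lesssim h\norm{u}_{L^2(M)}$. We normalise quasimodes by $\norm{u}_{L^2(M)}=1$.
\end{defin}

Our main result is the following.

\begin{thm}\label{main}
Let $u$ be an $O_{L^2}(h)$ quasimode of $p(x,hD)$ localised in $\K$. Let $N\in\Psi^0$ be self-adjoint, with principal symbol equal to $\nu$ near $\K$. Then for every $s>1/2$,
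$$\norm{|N|^su}_{L^2(H)}\lesssim\norm{u}_{L^2(M)}.$$
The same bound holds for $f(N)u$ whenever $f(0)=0$ and $|f^{(j)}(t)|\leq C_j|t|^{s-j}$ for $t\neq0$ and $j\geq0$, with a constant depending on $f$ only through the $C_j$.
\end{thm}

The weight is defined by the spectral theorem and is not regularised at any scale. The choice $f(t)=t$ gives \eqref{tacy}. No larger weight is admissible.

\begin{thm}\label{sharp}
Let $f$ be continuous, and suppose that there is no $s>1/2$ for which $f(t)=O(|t|^s)$ as $t\to0$. Then there are $p$, $H$, $N$ and $u$ as in Theorem \ref{main}, on the two-dimensional torus, such that $\norm{f(N)u}_{L^2(H)}\to\infty$ as $h\to0$.
\end{thm}

The same dichotomy settles Galkowski's conjecture.

\begin{thm}\label{laplace}
Let $H$ be closed and let $u$ be a localised $O_{L^2}(h)$ quasimode of $-h^2\Delta_g-1$. Then for every $s>1/4$,
$$\norm{|1+h^2\Delta_H|^s(u|_H)}_{L^2(H)}\lesssim\norm{u}_{L^2(M)}.$$
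For $s=1/4$ this fails for spherical harmonics on a smooth closed curve in $S^2$, even if the weight is regularised at scale $h$.
\end{thm}

The method also gives unweighted bounds. Write $\Ham_p=\{p,\cdot\}$. For $z\in T^*M$ consider the iterated Poisson brackets of $p$ and $\rho$ that do not vanish at $z$. To a bracket containing $a$ copies of $p$ and $b$ copies of $\rho$ attach the quadrant $(a,b)+[0,\infty)^2$. Let $\mathcal P(z)$ be the convex hull of these quadrants.

\begin{thm}\label{type}
Let $u$ be an $O_{L^2}(h)$ quasimode of $p(x,hD)$ localised in $\K$, and let $\mathcal Z=\{(x,\xi)\in\K: x\in H,\ p(x,\xi)=0\}$.
\begin{enumerate}
\item[(i)] If $d\geq1$ and $(d,d)\in\mathcal P(z)$ for all $z\in\mathcal Z$, then for every $\epsilon>0$,
$$\norm{u}_{L^2(H)}\lesssim h^{-\frac12+\frac1{2d}-\epsilon}\norm{u}_{L^2(M)}.$$
\item[(ii)] Let $k,l\geq2$. If at each point of $\mathcal Z$ we have $\Ham_p^i\rho\neq0$ for some $i\leq k$ and $\Ham_\rho^jp\neq0$ for some $j\leq l$, then
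$$\norm{u}_{L^2(H)}\lesssim h^{-\frac{(k-1)(l-1)}{2(kl-1)}}\norm{u}_{L^2(M)}.$$
\end{enumerate}
\end{thm}

Neither exponent can be improved (Example \ref{ex:polygon}). For $k=l=2$, part (ii) is the $h^{-1/6}$ bound for curved hypersurfaces \cite{Tat,BGT,Hu,HT}. For $l=2$ and $\dim M=2$ it is the $L^2$ estimate of Oh--Ryu \cite{OR}. The corresponding estimates for Fourier integral operators were proved by Comech \cite{C} when $\min(k,l)=2$ and by Greenleaf--Seeger \cite{GS} when $k,l\leq3$.

\begin{remark}
Newton polygons appear in the $L^2$ theory of oscillatory integral operators in one dimension and of Radon transforms in the plane \cite{PS97,S}, and in the $L^p$ improving theorem of Tao--Wright \cite{TW}. The weight $|\nu|^{1/2}$ is analogous to the damping factor of Phong--Stein \cite{PS98}. We do not decide whether $s=1/2$ is admissible for analytic or finite type data, nor whether $\epsilon$ can always be removed in Theorem \ref{type}(i).
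\end{remark}

The paper is arranged as follows. Section \ref{sec:pair} proves an estimate for two self-adjoint operators by an induction on scales. Section \ref{sec:hyp} applies it to $p(x,hD)$ and $\rho$ and proves Theorem \ref{main}. Sections \ref{sec:type} and \ref{sec:lap} prove the upper bounds of Theorems \ref{type} and \ref{laplace}, and Section \ref{sec:ex} contains the examples.

\section{Concentration for a pair of operators}\label{sec:pair}

Let $A$ and $B$ be bounded self-adjoint operators on a Hilbert space, and put $\norm{u}_A=\norm{u}+\norm{Au}$. For words $w$ in the letters $A,B$ define self-adjoint operators
$$X_A=A,\qquad X_B=B,\qquad X_{Aw}=i[A,X_w],\qquad X_{Bw}=i[B,X_w].$$
Let $a(w)$ and $b(w)$ count the letters $A$ and $B$ in $w$, and let $|w|=a(w)+b(w)$. By the Jacobi identity, $i[X_w,X_{w'}]$ is a universal linear combination of the $X_{w''}$ with $w''$ a rearrangement of $ww'$. The polygon of a set of words is the convex hull of the quadrants $(a(w),b(w))+[0,\infty)^2$.

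We consider families of pairs, and all bounds are uniform over the family. For operators, $O(\cdot)$ refers to the operator norm. We call $T$ \emph{regular} if $T$, $[X_w,T]$ and $[X_w,[X_{w'},T]]$ are $O(1)$ for all fixed $w,w'$. We often use the fact that, for self-adjoint $W,W'$ and $\phi\in C_c^\infty(\R)$,
\begin{equation}\label{lip}
\norm{\phi(W)S-S\phi(W')}\leq C_\phi\norm{WS-SW'}.
\end{equation}
This follows from Fourier inversion and Duhamel's formula.

\begin{thm}\label{abstract}
Suppose that $R\geq1$ and that $\norm{X_w}\leq C_wR$ for all words longer than some fixed $r_0$. Let $R^{-1}\leq\theta\leq1$ and fix words $w_1,\dots,w_m$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $F=\phi(\theta X_{AB})$ with $\phi\in C_c^\infty(\R\setminus0)$.
\item[(b)] $F=1-\Xi$ or $F=W_j\Xi$, where $W_j=\theta^{\max(a(w_j),b(w_j))}X_{w_j}$ and $\Xi=(1+\sum_jW_j^2)^{-1}$.
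\item[(c)] $F=O(1)$, and for each $j$ we have $F=R^{-1}T_jX_{w_j}+O(R^{-1})$ with $T_j$ regular. Also $\theta=R^{-1/d}$, where $d\geq1$ and $(d,d)$ lies in the polygon of $w_1,\dots,w_m$.
\end{enumerate}
Then for every $\epsilon>0$,
$$|\langle Fu,v\rangle|\lesssim R^\epsilon\theta^{1/2}\norm{u}_A\norm{v}_B.$$
\end{thm}

The idea is as follows. If $A$ and $B$ vanish at a point of phase space but some commutator does not, then a shortest nonvanishing commutator is the derivative of a vanishing one along the flow of $A$ or of $B$. That flow therefore leaves a neighbourhood of the point quickly, say in time $1/K$. Cutting off $u$ or $v$ to this neighbourhood gains a factor $K^{-1/2}$, at the cost of replacing $A$ by $A/K$ or $B$ by $B/K$. We then repeat.

To make the cutoffs we build a first order calculus from the commutators themselves. The use of iterated commutators as coordinates is in the spirit of Rothschild--Stein \cite{RS}, and the construction of symbols is in the spirit of Cordes \cite{Co}.

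Fix $r\geq2$, and call $(A,B)$ \emph{admissible} if $\norm{X_w}\leq1$ for $r<|w|\leq3r$. Then $(\tau A,\sigma B)$ is admissible for $0<\tau,\sigma\leq1$. Let $J$ consist of an index $0$ and the words of length at most $r$. For $\mu\geq1$ put
$$X_0=\mu,\qquad\Lambda=\Big(\sum_{j\in J}X_j^2\Big)^{1/2},\qquad G=\Lambda^{-2},\qquad Z_{jk}=X_jGX_k.$$
Thus $\norm{\Lambda u}^2=\sum_j\norm{X_ju}^2$. We say that $T$ has \emph{order $0$} if $T$ and all $[X_j,T]$ are $O(1)$, and \emph{order $-1$} if $\Lambda T$ and $T\Lambda$ are $O(1)$. Here the bounds are uniform in the admissible pair and in $\mu$. Operators of order $0$ form a $*$-algebra. Those of order $-1$ form a two-sided $*$-ideal in it, and they are $O(\mu^{-1})$. We write $\equiv$ for equality modulo order $-1$.

On the classical side, let $\mathbb P$ be the projective space of $\R^J$. Let $\mathcal S$ be the real algebra of functions on $\mathbb P$ generated by $z_{jk}=\ell_j\ell_k/|\ell|^2$. It consists of the even polynomials on the unit sphere, so it is dense in $C^1(\mathbb P)$. The linear vector fields
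$$V_A=\sum_{1\leq|w|<r}\ell_{Aw}\,\partial_{\ell_w},\qquad V_B=\sum_{1\leq|w|<r}\ell_{Bw}\,\partial_{\ell_w}$$
descend to $\mathbb P$ and preserve $\mathcal S$.

\begin{lem}\label{calculus}
The operators $Z_{jk}$ have order $0$, and $X_jG$ and $GX_j$ have order $-1$. To each $q\in\mathcal S$ one can assign a self-adjoint polynomial $\Op(q)$ in the $Z_{jk}$ so that:
\begin{enumerate}
\item[(i)] modulo order $-1$, $\Op$ is a unital homomorphism and $\Op(z_{jk})\equiv Z_{jk}$;
\item[(ii)] $i[A,\Op(q)]\equiv\Op(V_Aq)$ and $i[B,\Op(q)]\equiv\Op(V_Bq)$;
\item[(iii)] for each $\eta>0$, $\norm{\Op(q)}\leq\sup|q|+\eta$ once $\mu\geq\mu_0(r,q,\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
The commutator $C_{jk}=[X_j,X_k]$ is a combination either of the $X_l$, $l\in J$, or of the $X_w$ with $r<|w|\leq2r$. In the second case it has order $0$, by admissibility. In both cases $C_{jk}\Lambda^{-1}$ and $\Lambda^{-1}C_{jk}$ are $O(1)$. The identity
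\begin{equation}\label{commG}
[X_j,G]=-G\sum_l(C_{jl}X_l+X_lC_{jl})G
\end{equation}
then shows that $\Lambda[X_j,G]\Lambda=O(1)$. Hence $Z_{jk}$ has order $0$. Since $\Lambda X_jG=\Lambda^{-1}X_j+\Lambda[X_j,G]$, the operator $X_jG$ and its adjoint have order $-1$. It follows that $C_{jk}G$ has order $-1$ and that $X_jGC_{kl}$ has order $0$.

By \eqref{commG}, $X_j[X_k,G]$ is a sum of terms $-(X_jGC_{kl})(X_lG)$ and $-Z_{jl}(C_{kl}G)$. So $Z_{jk}\equiv X_jX_kG$, and therefore
$$Z_{jk}\equiv Z_{kj},\qquad\sum_jZ_{jj}\equiv1,\qquad Z_{jk}Z_{lm}-Z_{jl}Z_{km}=(X_jGC_{kl})(GX_m)\equiv0.$$
Thus, modulo order $-1$, a monomial in the $Z_{jk}$ is symmetric in all its indices, and every polynomial can be made homogeneous of any large degree. A polynomial in the $Z_{jk}$ is therefore determined modulo order $-1$ by the corresponding function on $\mathbb P$. We fix a polynomial expression for each $q$, substitute $Z_{jk}$ for $z_{jk}$ and take the self-adjoint part. This gives (i).

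For (ii) it suffices, by the Leibniz rule, to treat $Z_{jk}$. Expand $i[A,Z_{jk}]$ using \eqref{commG}. The terms containing an $X_{Aw}$ with $|w|=r$ have order $-1$, because $X_{Aw}$ has order $0$ and is next to a factor $X_jG$ or $GX_k$. The other terms form a polynomial in the $Z$'s whose symbol is $V_Az_{jk}$. The argument for $B$ is the same.

If (iii) fails, it fails along a sequence of admissible pairs with $\mu\to\infty$. Consider the $C^*$-algebra of bounded sequences of operators modulo sequences tending to zero. By (i), $\Op$ induces a homomorphism from $\mathcal S$ to commuting self-adjoint elements of this algebra. By Gelfand's theorem, $\limsup\norm{\Op(q)}=|\varphi(q)|$ for some unital homomorphism $\varphi:\mathcal S\to\R$. The matrix $(\varphi(z_{jk}))$ is symmetric, idempotent and of trace one, so it equals $(\ell_j\ell_k)$ for a unit vector $\ell$. Hence $\varphi(q)=q(\ell)$, a contradiction.
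\end{proof}

Next we construct the cutoffs, together with escape functions for them.

\begin{lem}\label{cutoffs}
For every $K\geq1$ there are $q_A,q_B,m_A,m_B,q_0,e\in\mathcal S$ such that
\begin{equation}\label{partition}
1=q_A+q_B-q_Bq_A+q_0+(z_{00}+z_{AA}+z_{BB})e,\qquad|q_0|+|V_Aq_0|\leq\tfrac18,
\end{equation}
and such that, with $C$ depending only on $r$,
\begin{equation}\label{escape}
|q_A|\leq2,\qquad|m_A|+\big|q_A^2+K^{-2}(V_Aq_A)^2-V_Am_A\big|\leq C/K.
\end{equation}
The bounds \eqref{escape} also hold with $B$ in place of $A$.
\end{lem}

\begin{proof}
By density in $C^1$, it is enough to find smooth functions with $q_0=0$ and $0\leq q_A,q_B\leq1$. Let $\Omega_A\subset\mathbb P$ be the open set where $K|\ell_w|<|\ell_{Aw}|$ for some word with $|w|<r$, and define $\Omega_B$ likewise. At a point of $\Sigma=\{\ell_0=\ell_A=\ell_B=0\}$, a shortest word with nonzero coordinate has the form $Aw$ or $Bw$ with $\ell_w=0$. So $\Sigma\subset\Omega_A\cup\Omega_B$. Choose compact sets $\Gamma_A\subset\Omega_A$ and $\Gamma_B\subset\Omega_B$ whose interiors cover $\Sigma$.

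Let $\Phi_t$ be the flow of $V_A$. Take a smooth $\psi$, with values in $[0,1]$, that equals $1$ on $\bigcup_{|t|\leq1/K}\Phi_t\Gamma_A$ and is supported in $\bigcup_{|t|\leq1/K}\Phi_t\Omega_A$. Fix $\chi\geq0$ in $C_c^\infty((-1,1))$ with integral one, and set
$$q_A=\int K\chi(Kt)\,\psi\circ\Phi_t\,dt,\qquad b=q_A^2+K^{-2}(V_Aq_A)^2.$$
Then $q_A=1$ on $\Gamma_A$. The function $b$ is bounded independently of $K$ and vanishes outside $\bigcup_{|t|\leq2/K}\Phi_t\Omega_A$.

For $\ell\in\R^J$, the function $\pi_w(t)=(\Phi_t\ell)_w$ is a polynomial of degree less than $r$, with derivative $(\Phi_t\ell)_{Aw}$. If $K|\pi_w(t)|<|\pi_w'(t)|$, then $\pi_w\not\equiv0$ and $t$ is within $r/K$ of a complex root of $\pi_w$. The number of such roots is bounded in terms of $r$, so $\int_\R b\circ\Phi_t\,dt\leq C/K$. Now
\begin{equation}\label{escapefn}
m_A=-\int_0^1(1-t)\,b\circ\Phi_t\,dt\qquad\text{satisfies}\qquad b-V_Am_A=\int_0^1b\circ\Phi_t\,dt,
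\end{equation}
which gives \eqref{escape}. Construct $q_B$ and $m_B$ in the same way. The product $(1-q_A)(1-q_B)$ vanishes near $\Sigma$, so it is a smooth multiple of $z_{00}+z_{AA}+z_{BB}$.
\end{proof}

For a bounded operator $F$ define the seminorm
$$\Err(F)=\norm{F\Lambda^{-1}}+\norm{\Lambda^{-1}F}+\sum_{j,k}\norm{[Z_{jk},F]}.$$
Write $\Err_{\tau,\sigma}(F)$ for the same quantity formed from the pair $(\tau A,\sigma B)$.

\begin{prop}\label{induction}
Let $0<\gamma<1/2$. There are $\mu$ and $C$, depending only on $r$ and $\gamma$, such that for every admissible pair and every bounded $F$,
$$|\langle Fu,v\rangle|\leq C\sup_{0<\tau,\sigma\leq1}\big((\tau\sigma)^\gamma\Err_{\tau,\sigma}(F)\big)\,\norm{u}_A\norm{v}_B.$$
\end{prop}

\begin{proof}
Let $K$ be a large constant, chosen below. Take the symbols of Lemma \ref{cutoffs}, put $Q_A=\Op(q_A)$ and $Q_B=\Op(q_B)$, and fix $\mu$ large depending on these symbols. By Lemma \ref{calculus} and \eqref{escape},
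$$\norm{Q_Au}^2+K^{-2}\norm{[A,Q_A]u}^2\leq|\langle[A,\Op(m_A)]u,u\rangle|+\frac CK\norm{u}^2\leq\frac{C'}K\norm{u}_A^2.$$
Arguing likewise for $B$, we obtain
\begin{equation}\label{gain}
\norm{Q_Au}_{A/K}\leq C_0K^{-1/2}\norm{u}_A,\qquad\norm{Q_Bv}_{B/K}\leq C_0K^{-1/2}\norm{v}_B,
\end{equation}
where $C_0$ depends only on $r$. Similarly \eqref{partition} gives $\norm{\Op(q_0)u}_A\leq\frac12\norm{u}_A$.

Let $\norm{u}_A,\norm{v}_B\leq1$. We quantise \eqref{partition} and insert it between $F$ and $u$. Remainders of order $-1$ contribute $O(\Err(F))$, and so does the commutator $[F,Q_B]$. The vector $u'=\Op(e)u$ has $\norm{u'}_A\lesssim1$, and each of
\begin{gather*}
\mu^2\langle FGu',v\rangle,\qquad\langle F(AG)Au',v\rangle,\\
\langle FZ_{BB}u',v\rangle=\langle(GB)Fu',Bv\rangle+\langle[F,Z_{BB}]u',v\rangle
\end{gather*}
is $O(\Err(F))$. Therefore
\begin{multline*}
\langle Fu,v\rangle=\langle FQ_Au,v\rangle+\langle Fu,Q_Bv\rangle-\langle FQ_Au,Q_Bv\rangle\\+\langle F\Op(q_0)u,v\rangle+O(\Err(F)),
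\end{multline*}
with a constant depending only on $r$ and $K$.

Let $D(\tau,\sigma)$ be the supremum of $|\langle Fu,v\rangle|$ over $\norm{u}_{\tau A},\norm{v}_{\sigma B}\leq1$. Applying the above to the admissible pair $(\tau A,\sigma B)$ gives
\begin{multline*}
D(\tau,\sigma)\leq C_0K^{-1/2}\big(D(\tau/K,\sigma)+D(\tau,\sigma/K)\big)+C_0^2K^{-1}D(\tau/K,\sigma/K)\\+\tfrac12D(\tau,\sigma)+C_K\Err_{\tau,\sigma}(F).
\end{multline*}
The number $S=\sup_{\tau,\sigma\leq1}(\tau\sigma)^\gamma D(\tau,\sigma)$ is at most $\norm{F}$, and so is finite. Choose $K$ with $C_0K^{\gamma-1/2}\leq1/8$. Then
$$S\leq\big(\tfrac14+\tfrac1{64}+\tfrac12\big)S+C_K\sup_{\tau,\sigma\leq1}(\tau\sigma)^\gamma\Err_{\tau,\sigma}(F).$$
Since $D(1,1)\leq S$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
We first record some bounds on $\Err$ for an admissible pair. Clearly $\Err(F)\lesssim\norm{F}$. If $T$ is regular, then the $[X_j,T]$ have order $0$, and so
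$$[Z_{jk},T]=[X_j,T]GX_k+X_jG[X_k,T]-X_jG\sum_l\big([X_l,T]X_l+X_l[X_l,T]\big)GX_k$$
has order $-1$. Hence $\Err(TX_w)\lesssim1$ for $|w|\leq r$.

For $W$ self-adjoint and $\phi\in C_c^\infty(\R\setminus0)$ we have $\Err(\phi(W))\lesssim\Err(W)$, by \eqref{lip} and the boundedness of $\phi(t)/t$. For $F$ as in (b) we have $\Err(F)\lesssim\sum_j\Err(W_j)$. Indeed, $F^*F$ and $FF^*$ are both at most $\sum_jW_j^2$. Also
$$[Z,\Xi]=-\Xi\sum_j\big([Z,W_j]W_j+W_j[Z,W_j]\big)\Xi,$$
and $W_j\Xi$ and $W_j\Xi W_k$ have norm at most one.

Let $k_0\geq2$ bound the lengths of the $w_j$. Take $r\geq\max(r_0,k_0)$ and $\kappa=cR^{-1/r}$. For small $c$ the pair $(\kappa A,\kappa B)$ is admissible, and we form $\Err_{\tau,\sigma}$ from this pair. Regularity is preserved when $A$ and $B$ are scaled down. So for regular $T$ and $|w|\leq k_0$,
$$\Err_{\tau,\sigma}(TX_w)\lesssim\kappa^{-k_0}\tau^{-a(w)}\sigma^{-b(w)}.$$
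In case (c), the hypothesis on the polygon gives $\max_j\tau^{a(w_j)}\sigma^{b(w_j)}\geq(\tau\sigma)^d$. In all three cases we conclude that
$$\Err_{\tau,\sigma}(F)\lesssim\kappa^{-k_0}\frac{\theta}{\tau\sigma}\quad\text{if }\tau\sigma\geq\theta,\qquad\Err_{\tau,\sigma}(F)\lesssim1\quad\text{always}.$$
Proposition \ref{induction} now gives the estimate with the factor $\kappa^{-k_0}\theta^\gamma\lesssim R^{k_0/r+1/2-\gamma}\theta^{1/2}$. It remains to take $r$ large and $\gamma$ close to $1/2$.
\end{proof}

\section{Weighted bounds on the hypersurface}\label{sec:hyp}

From now on, unmarked norms are those of $L^2(M)$. We may change $p$ away from $\K$ so that it has compact support. Let $P\in\Psi^{\comp}$ be self-adjoint with principal symbol $p$. Our quasimodes then satisfy $\norm{u}_{P/h}\lesssim1$. For the pair $(A,B)=(P/h,\rho/h)$ we have $X_w=P_w/h$, where $P_w\in\Psi^0$ has as principal symbol the corresponding Poisson bracket $p_w$. Thus Theorem \ref{abstract} applies with $R=1/h$, and all elements of $\Psi^0$ are regular. We write $N_0=P_{AB}$; its principal symbol is $\nu$.

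We use the semiclassical trace inequality
\begin{equation}\label{trace}
\norm{\varphi}_{L^2(H)}^2\lesssim h^{-1}\norm{\varphi}\norm{\varphi}_{H_h^1},
\end{equation}
and the following consequence of it. If $E\in\Psi^{\comp}$, then
\begin{equation}\label{dual}
\norm{E\varphi}_{L^2(H)}\lesssim h^{-1/2}\sup\big\{|\langle\varphi,v\rangle|:\norm{v}_{\rho/h}\leq1\big\}.
\end{equation}
To see this, put $y=(\rho/h-i)^{-1}\varphi$. Its norm is at most twice the supremum. On $H$ we have $E\varphi=(h^{-1}[E,\rho]-iE)y$, and \eqref{trace} applies.

Theorem \ref{abstract} loses a factor $h^{-\epsilon}$, which is harmless only where $|\nu|$ is smaller than a power of $h$. In the remaining region we use a version of the Putnam--Kato positive commutator argument \cite{K}.

\begin{lem}\label{kato}
Let $A,B$ be bounded and self-adjoint. Put $C=i[A,B]$, $C'=[B,C]$, $C''=[B,C']$ and $y=(B-i)^{-1}u$. Then
$$|\langle Cy,y\rangle|\lesssim\norm{u}\norm{Au}+(\norm{C'}+\norm{C''})\norm{y}^2,$$
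with an absolute constant. Moreover, for every bounded $E$,
$$\norm{(1-E)y}\leq\norm{(1-E)u}+\norm{[B,E]}\norm{y}.$$
\end{lem}

\begin{proof}
Let $\Theta=\arctan$ and $S_t=(B+it)^{-1}$. Then $\Theta(B)=\frac12\int_{|t|\geq1}S_t\,dt$ as a principal value, and
$$i[A,S_t]=-S_tCS_t=-S_t^2C-S_t^3C'-S_t^3C''S_t.$$
Integrating, we get
$$i[A,\Theta(B)]=\Theta'(B)C-\tfrac12\Theta''(B)C'-\tfrac12\int_{|t|\geq1}S_t^3C''S_t\,dt.$$
Multiply by $B+i$ on the left and by $B-i$ on the right. The first term becomes $C-(B-i)^{-1}C'$. The second is $O(\norm{C'}+\norm{C''})$, since $\Theta''(t)=O(\langle t\rangle^{-3})$. The third is $O(\norm{C''})$, since $\norm{(B\pm i)S_t}\leq1$. As $|\langle[A,\Theta(B)]u,u\rangle|\leq\pi\norm{u}\norm{Au}$, the first claim follows. The second follows from $(B-i)(1-E)y=(1-E)u-[B,E]y$.
\end{proof}

\begin{prop}\label{band}
Let $\phi$ be smooth and supported in $\{1/2\leq|t|\leq2\}$, and let $\epsilon>0$. For $h\leq\lambda\leq1$ and all $u,v\in L^2(M)$,
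$$|\langle\phi(N_0/\lambda)u,v\rangle|\lesssim h^{1/2}\lambda^{-1/2-\epsilon}\norm{u}_{P/h}\norm{v}_{\rho/h}.$$
The bound is uniform for $\phi$ in bounded subsets of $C^\infty$.
\end{prop}

\begin{proof}
Let $\delta>0$ be small and put $F=\phi(N_0/\lambda)$. If $\lambda\leq h^\delta$, the result is Theorem \ref{abstract}(a) with $\theta=h/\lambda$, because $h^{-\epsilon\delta}\leq\lambda^{-\epsilon}$.

Suppose then that $\lambda\geq h^\delta$, and normalise $\norm{u}_{P/h}=\norm{v}_{\rho/h}=1$. Splitting $\phi$ and changing the sign of $\rho$, we may assume that $\phi$ is supported in $[1/2,2]$. Choose $\phi_1\in C_c^\infty((1/4,4))$ equal to $1$ on $[1/2,2]$, and $\chi\in C_c^\infty((-1,1))$ equal to $1$ near $0$, both with values in $[0,1]$. For a small constant $c$ put
$$\tau=c\lambda^2,\qquad q=\chi\Big(\frac p{\tau\lambda}\Big)\chi\Big(\frac\rho{\tau\lambda}\Big)\phi_1\Big(\frac\nu\lambda\Big),$$
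and let $Q=\Op_h(q)$, in a quantisation taking real symbols to self-adjoint operators.

All symbols below are supported in a fixed compact set, and their derivatives are bounded by powers of $\lambda^{-1}$. The remainders in the product formula, the commutator formula and the sharp G\aa rding inequality involve finitely many derivatives, so they are $O(h\lambda^{-C})$. Duhamel's formula gives $e^{itN_0}=\Op_h(e^{it\nu})+O(h\langle t\rangle^C)$, and hence $F=\Op_h(\phi(\nu/\lambda))+O(h\lambda^{-C})$. We fix $\delta$ so small that all these errors are $O(h^{3/4})$ and $h^{3/4}\lesssim\tau$. Since $\phi(\nu/\lambda)(1-q^2)=e_1p+\rho e_2$ for symbols $e_1,e_2$ of this kind,
\begin{equation}\label{insert}
\langle Fu,v\rangle=\langle FQu,Qv\rangle+O(h^{3/4}).
\end{equation}

We claim that, during unit time, a trajectory of $\Ham_p$ spends time $O(\tau\lambda^{-\epsilon})$ in the support of $q$. Let $x(t)$ be the value of $\rho$ along the trajectory. Then $x'=\nu$, and all derivatives of $x$ are bounded. Fix an integer $k\geq1/\epsilon$. By Taylor's theorem we can split $[0,1]$ into $O(\lambda^{-1/k})$ intervals, on each of which $x'$ is within $\lambda/16$ of a polynomial of degree less than $k$. In each interval, the set where this polynomial is at least $3\lambda/16$ has at most $k$ components, and it contains $\{x'\geq\lambda/4\}$. On each component $x'\geq\lambda/8$, so $|x|\leq\tau\lambda$ for time at most $16\tau$. This proves the claim. The same argument applies to $\Ham_\rho$, since $\Ham_\rho p=-\nu$.

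The function $b=q^2+\tau^2(\Ham_pq)^2$ is $O(1)$ and is supported in the support of $q$. Formula \eqref{escapefn}, applied to the flow of $\Ham_p$, gives $m$ with $|m|+|b-\Ham_pm|\lesssim\tau\lambda^{-\epsilon}$. As in the proof of \eqref{gain},
$$\norm{Qu}^2+\frac{\tau^2}{h^2}\norm{[P,Q]u}^2\lesssim h^{-1}|\langle[P,\Op_h(m)]u,u\rangle|+\tau\lambda^{-\epsilon}\lesssim\tau\lambda^{-\epsilon}.$$
The same holds with $\rho,v$ in place of $P,u$. Now take $(A,B)=(\tau P/h,\tau\rho/h)$, $u_1=FQu$ and $v_1=Qv$. Since $[A,F]=O(\tau/\lambda)$ by \eqref{lip},
$$\norm{u_1}_A+\norm{v_1}_B\lesssim\tau^{1/2}\lambda^{-\epsilon/2}.$$

Apply Lemma \ref{kato} to $u_1$, with $E=\phi_1(N_0/\lambda)$. Here $C=\tau^2N_0/h$ and $\norm{C'}+\norm{C''}\lesssim\tau^3/h$. Also $Eu_1=u_1$ and $\norm{[B,E]}\lesssim\tau/\lambda=c\lambda$. These implied constants are independent of $c$. So for small $c$ the vector $y=(B-i)^{-1}u_1$ satisfies
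$$\langle N_0y,y\rangle\geq\tfrac\lambda4\norm{Ey}^2-O(c\lambda)\norm{y}^2\geq\tfrac\lambda8\norm{y}^2,$$
and the error term in the lemma can be absorbed. We obtain $\tau^2\lambda h^{-1}\norm{y}^2\lesssim\norm{u_1}_A^2$. Hence
$$|\langle u_1,v_1\rangle|\leq\norm{y}\norm{v_1}_B\lesssim\Big(\frac h{\tau^2\lambda}\Big)^{1/2}\tau\lambda^{-\epsilon}=h^{1/2}\lambda^{-1/2-\epsilon}.$$
Together with \eqref{insert}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After multiplying $p$ and $N$ by a constant, we may assume that $\norm{N}\leq1/2$. Then
$$f(N)=\sum_{\lambda=2^{-j}\leq1}\lambda^s\phi_\lambda(N/\lambda),$$
where the $\phi_\lambda$ form a bounded family of functions as in Proposition \ref{band}. For a vector field $V$ we have $[hV,N]=O(h)$, so \eqref{lip} gives
$$\norm{\phi_\lambda(N/\lambda)u}_{H_h^1}\lesssim1+h/\lambda.$$
By interpolation, the series for $f(N)u$ converges in $H^t(M)$ for $1/2<t<\min(s,1)$. We may therefore restrict it to $H$ term by term, and it suffices to prove that
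\begin{equation}\label{bandtrace}
\norm{\phi_\lambda(N/\lambda)u}_{L^2(H)}\lesssim\lambda^{-1/2-\epsilon}\qquad\text{for all }0<\lambda\leq1.
\end{equation}

For $\lambda\leq h$ this follows from \eqref{trace}. For $\lambda\geq h$, choose $E\in\Psi^{\comp}$ that is microlocally the identity near $\K$, with wavefront set in the region where $N$ and $N_0$ have the same principal symbol. Then $NE-EN_0=O(h)$. By \eqref{lip}, the difference $\phi_\lambda(N/\lambda)u-E\phi_\lambda(N_0/\lambda)u$ is $O(h/\lambda)$ in $L^2$. It is also $O(1)$ in $H_h^1$, so its trace is $O(\lambda^{-1/2})$. Finally, the trace of $E\phi_\lambda(N_0/\lambda)u$ is $O(\lambda^{-1/2-\epsilon})$ by Proposition \ref{band} and \eqref{dual}.
\end{proof}

\section{Hypersurfaces of finite type}\label{sec:type}

We now prove Theorem \ref{type}. By a microlocal partition of unity and \eqref{dual}, it suffices to prove that
\begin{equation}\label{typegoal}
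|\langle Eu,v\rangle|\lesssim h^{\frac1{2d}-\epsilon}\qquad\text{when }\norm{u}_{P/h},\norm{v}_{\rho/h}\leq1,
\end{equation}
for $E\in\Psi^{\comp}$ with wavefront set in a small connected neighbourhood $U$ of a point $z\in\mathcal Z$. (Where $p\neq0$ we have $Eu=O(h)$ by ellipticity.) In part (ii) we need \eqref{typegoal} with $\epsilon=0$ and $1/d=(k+l-2)/(kl-1)$.

\begin{proof}[Proof of part (i)]
There are finitely many words $w_j$ with $p_{w_j}(z)\neq0$ whose polygon contains $(d,d)$. If $U$ is small, ellipticity gives $E=E_jP_{w_j}+O(h)$ with $E_j\in\Psi^{\comp}$. So \eqref{typegoal} is Theorem \ref{abstract}(c).
\end{proof}

To remove $\epsilon$ we decompose according to the size of the brackets that lie below the edge joining $(k,1)$ to $(1,l)$. After rescaling, each piece has a strictly larger polygon, and this gain absorbs the loss.

\begin{proof}[Proof of part (ii)]
If $\nu(z)\neq0$, part (i) with $d=1$ is more than enough. Otherwise, since the exponent increases with $k$ and $l$, we may assume that the words $w_1=A^kB$ and $w_2=B^lA$ have $p_{w_1},p_{w_2}\neq0$ on $U$. Replace $u$ by $Eu$ and $v$ by a similar cutoff of $v$. We must then bound $\langle u,v\rangle$, given $E_0\in\Psi^{\comp}$ with wavefront set in $U$ such that $(1-E_0)u$ and $(1-E_0)v$ are $O(h^\infty)$.

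Define $\alpha,\beta\in(0,1)$ by $k\alpha+\beta=\alpha+l\beta=1$, so that $\alpha+\beta=1/d<1$. Put $\omega(w)=\alpha a(w)+\beta b(w)$, and let $\mathcal L$ be the finite set of words with $\omega(w)<1$. For $h\leq t\leq1$ put
$$R=t/h,\qquad Y_w=t^{\omega(w)-1}P_w,\qquad\Xi=\Xi_t=\Big(1+\sum_{w\in\mathcal L}Y_w^2\Big)^{-1}.$$
The pair $(A_t,B_t)=(t^\alpha P/h,t^\beta\rho/h)$ has $X_w=RY_w$, and $Y_w=O(1)$ for $w\notin\mathcal L$. So Theorem \ref{abstract} applies to it.

Let $Y,Y'$ denote either $1$ or some $Y_w$. Then $Y\Xi^{1/2}=O(1)$. The commutator $[RY_w,Y_{w'}]$ is a linear combination of $Y$'s, and $[RY_w,E']\in t^{\omega(w)}\Psi^0$ for $E'\in\Psi^0$. Differentiating the inverse as in \eqref{commG}, we see that the algebra generated by $\Psi^0$ and the $Y\Xi Y'$, with bounded scalar coefficients, is stable under each $[RY_w,\cdot\,]$. Its elements are therefore regular. The same computation gives
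\begin{equation}\label{commXi}
\norm{[S,Y\Xi]\varphi}\lesssim\norm{\Xi^{1/2}\varphi}\qquad\text{for }S=A_t,\ B_t,\ RE_0.
\end{equation}

Let $w_0=A^{k-1}B\in\mathcal L$, so that $Y_{w_0}=t^{-\alpha}P_{w_0}$. Apply Lemma \ref{kato} to the pair $(P/h,Y_{w_0})$. Here $C=t^{-\alpha}P_{w_1}$ and $\norm{C'}+\norm{C''}\lesssim t^{-\alpha}h^{1-\alpha}$, while $[Y_{w_0},E_0]=O(h^{1-\alpha})$. As $p_{w_1}$ has constant sign on $U$, G\aa rding's inequality and the lemma give $\norm{(Y_{w_0}-i)^{-1}u}\lesssim t^{\alpha/2}$. Since $\Xi\leq(1+Y_{w_0}^2)^{-1}$, we get $\norm{\Xi^{1/2}u}\lesssim t^{\alpha/2}$. Symmetrically, $\norm{\Xi^{1/2}v}\lesssim t^{\beta/2}$. By \eqref{commXi}, the vectors $u'=Y\Xi u$ and $v'=Y'\Xi v$ satisfy
\begin{equation}\label{pieces}
\norm{u'}_{A_t}+R\norm{(1-E_0)u'}\lesssim t^{\alpha/2},\qquad\norm{v'}_{B_t}\lesssim t^{\beta/2}.
\end{equation}

Now let $w\in\mathcal L$, and let $F$ be $Y_w\Xi$ or $\Xi Y_w$. Then $FE_0=O(1)$, and
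$$FE_0=\Xi E_0Y_w+O(R^{-1}),\qquad FE_0=FE_jY_{w_j}+O(R^{-1})\quad(j=1,2),$$
where $E_j\in\Psi^{\comp}$ come from the ellipticity of $Y_{w_j}=P_{w_j}$ on $U$. The point $(d,d)$ lies in the open segment joining $(k,1)$ to $(1,l)$, and $(a(w),b(w))$ lies strictly below the line through these points. So the polygon of $w,w_1,w_2$ contains $(d',d')$ for some $1\leq d'<d$. By Theorem \ref{abstract}(c), any $u',v'$ obeying \eqref{pieces} satisfy
\begin{equation}\label{shell}
|\langle Fu',v'\rangle|\lesssim t^{\frac1{2d}}R^{-\frac1{2d'}+\epsilon}\leq h^{\frac1{2d}}(h/t)^\eta,
\end{equation}
for some fixed $\eta>0$, provided that $\epsilon$ is small.

Finally, differentiating $\Xi_t^2$ in $t$ gives
$$1=\Xi_h^2+\sum_{w\in\mathcal L}2(1-\omega(w))\int_h^1\big(\Xi Y_w^2\Xi^2+\Xi^2Y_w^2\Xi\big)\frac{dt}t+(1-\Xi_1^2).$$
We apply this to $u$ and pair with $v$. The first term is $O(h^{1/2d})$ by the bounds on $\Xi^{1/2}u$ and $\Xi^{1/2}v$. The integrand contributes
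$$\langle(Y_w\Xi)\Xi u,Y_w\Xi v\rangle+\langle(\Xi Y_w)Y_w\Xi u,\Xi v\rangle,$$
and \eqref{shell} shows that its integral is $O(h^{1/2d})$. The last term contributes $\sum_{w\in\mathcal L}\langle(Y_w\Xi)u,Y_w(1+\Xi)v\rangle$ with $t=1$. There every $Y_w$ lies in $\Psi^0$, so \eqref{pieces} holds for $u$ and $Y_w(1+\Xi)v$, and \eqref{shell} applies once more.
\end{proof}

\section{The Laplacian near glancing}\label{sec:lap}

We prove the upper bound in Theorem \ref{laplace}. Put $L=1+h^2\Delta_H$. We claim that for small $\eta,\epsilon>0$ and $h^{1/2-\eta}\leq\lambda\leq1$ there is a function $\psi$ on $H$ with
\begin{equation}\label{split}
\norm{u-\psi}_{L^2(H)}+\lambda^{-2}\norm{L\psi}_{L^2(H)}\lesssim\lambda^{-1/2-\epsilon}.
\end{equation}
This implies the theorem. By \eqref{split}, the spectral projection of $u|_H$ to $|L|\geq\lambda^2$ is $O(\lambda^{-1/2-\epsilon})$, and for $s>1/4$ we can sum over dyadic $\lambda$. The projection to large $|L|$ is negligible because $u$ is localised. The region $|L|\leq h^{1-2\eta}$ contributes $O(h^{s(1-2\eta)-1/4-\epsilon})$ by Theorem \ref{type}(i) with $d=2$, and this is bounded for small $\eta$ and $\epsilon$.

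To prove \eqref{split}, use Fermi coordinates, with $\rho=x_1$ near $H$. Conjugate by the square root of the volume density relative to $dx_1\,d\mathrm{vol}_H$, which equals $1$ on $H$. Then
$$-h^2\Delta_g-1=(hD_{x_1})^2-\mathcal R(x_1),\qquad\mathcal R(0)=L+h^2V,$$
where $\mathcal R(x_1)$ is a smooth family of second order semiclassical differential operators on $H$, and $V$ is a smooth function. Choose $P$ microlocally equal to $-h^2\Delta_g-1$ near $\K$. On functions localised in $\K$ we have, near $H$ and modulo $O(h^\infty)$,
$$P_{AB}=2hD_{x_1},\qquad P_{AAB}=2\mathcal R'(x_1).$$

We apply Theorem \ref{abstract}(b) to the pair $(P/h,\lambda\rho/h)$, with $R=1/h$, $\theta=h/\lambda^2$ and the words $A$, $AB$, $AAB$. Thus
$$W_1=\lambda^{-2}P,\qquad W_2=\lambda^{-1}P_{AB},\qquad W_3=h\lambda^{-3}P_{AAB}.$$
Put $\Xi=(1+\sum_jW_j^2)^{-1}$ and $\Xi'=(1+W_2^2)^{-1}$.

Both $\Xi u$ and $\Xi'u$ are localised in $\K$. Indeed, let $E\in\Psi^{\comp}$ be microlocally the identity near $\K$. Then $\ad_E^kW_j=O(\theta^k)$ for $k\geq1$, and repeated differentiation of the inverse gives $\ad_E^k\Xi=O(\theta^k)$. If $E'\in\Psi^0$ has wavefront set disjoint from that of $E$, then
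$$E'\Xi u=\pm E'(\ad_E^k\Xi)u+O(h^\infty).$$
Since $\theta\leq h^{2\eta}$, it follows that $E'\Xi u=O_{L^2}(h^\infty)$. The identity $\Xi u=u-\sum_jW_j^2\Xi u$ bounds every Sobolev norm of $\Xi u$ by a power of $h^{-1}$, so interpolation gives $E'\Xi u=O_{C^\infty}(h^\infty)$. The same argument applies to $\Xi'$.

Theorem \ref{main}, with $s=1/2+\epsilon$ and $f(t)=\lambda^st^2/(\lambda^2+t^2)$, gives
\begin{equation}\label{high}
\norm{(1-\Xi')u}_{L^2(H)}\lesssim\lambda^{-1/2-\epsilon}.
\end{equation}
If $\lambda\geq h^{1/5}$, take $\psi=(\Xi'u)|_H$. Then
$$\mathcal R(0)\psi=\big(\tfrac14\lambda^2(1-\Xi')u-P\Xi'u\big)\big|_H+O(h^\infty).$$
We have $\norm{P\Xi'u}\lesssim h/\lambda$, so the trace of $P\Xi'u$ is $O(h^{1/2}/\lambda)=O(\lambda^{3/2})$. Also $h^2V\psi=O(h^{3/2})$. This proves \eqref{split} in this range.

If $\lambda\leq h^{1/5}$, a loss of $h^{-\epsilon}$ is acceptable. Let $S=\{|x_1|\leq h/\lambda\}$. Testing against functions supported in $S$, Theorem \ref{abstract}(b) gives
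\begin{equation}\label{slab}
(\lambda/h)^{1/2}\norm{Fu}_{L^2(S)}\lesssim\lambda^{-1/2-\epsilon}\quad\text{for }F=1-\Xi,\ W_j\Xi,\ 1-\Xi',\ W_2\Xi'.
\end{equation}
For $\chi\in C_c^\infty((-1,1))$ define
$$\mathcal M_\chi\varphi=\frac\lambda h\int\chi(\lambda x_1/h)\varphi(x_1,\cdot)\,dx_1,\qquad\text{so that}\qquad\norm{\mathcal M_\chi\varphi}_{L^2(H)}\lesssim(\lambda/h)^{1/2}\norm{\varphi}_{L^2(S)}.$$
Fix $\chi$ with integral one and take $\psi=\mathcal M_\chi\Xi u$. Then
$$u|_H-\psi=\big((1-\Xi')u\big)\big|_H+\big((\Xi'u)|_H-\mathcal M_\chi\Xi'u\big)-\mathcal M_\chi(1-\Xi')u+\mathcal M_\chi(1-\Xi)u.$$
By the fundamental theorem of calculus, the second term has norm at most a constant times $(\lambda/h)^{1/2}\norm{W_2\Xi'u}_{L^2(S)}+O(h^\infty)$. So all four terms are $O(\lambda^{-1/2-\epsilon})$, by \eqref{high} and \eqref{slab}.

Next, Taylor's formula gives, on localised functions,
$$\mathcal R(0)=(hD_{x_1})^2-P-x_1\mathcal R'(x_1)+O(x_1^2).$$
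Apply this to $\Xi u$, average, and integrate by parts once in the first term. With $\chi_1(t)=t\chi(t)$ we obtain
$$\mathcal R(0)\psi=\lambda^2\Big(\tfrac i2\mathcal M_{\chi'}W_2\Xi u-\mathcal M_\chi W_1\Xi u-\tfrac12\mathcal M_{\chi_1}W_3\Xi u\Big)+O\big((h/\lambda)^{3/2}\big).$$
This is $O(\lambda^{3/2-\epsilon})$, by \eqref{slab} and because $h/\lambda\leq\lambda$. The term $h^2V\psi$ is again $O(h^{3/2})$, and \eqref{split} follows.\qed

\section{Sharpness and examples}\label{sec:ex}

The weight $|\nu|^{1/2}$ makes each crossing of $H$ contribute a fixed amount. It fails because a smooth trajectory can cross $H$ infinitely often. The first example proves Theorem \ref{sharp}.

\begin{example}\label{ex:weights}
By the hypothesis on $f$, there are $t_j\neq0$ with
$$|t_j|\leq2^{-j^2},\qquad|f(t_j)|^2\geq|t_j|^{1+1/j}\qquad(j\geq1).$$
Let $n_j=\lceil|t_j|^{-1/j}\rceil$, and divide $(2^{-j},2^{1-j})$ into $n_j$ intervals of length $l_j=2^{-j}/n_j$. Fix $\psi\in C_c^\infty((-1/2,1/2))$ with $|\psi|\leq1$ and $\psi(x)=x$ near $0$. On each of these intervals, with midpoint $x_0$, set
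$$\zeta(x)=t_jl_j\,\psi\big((x-x_0)/l_j\big),$$
and set $\zeta=0$ elsewhere. Since $l_j^{-1}\leq2|t_j|^{-2/j}$, we have $|\zeta^{(k)}|\leq C_k|t_j|^{1-2k/j}$ on $(2^{-j},2^{1-j})$. This tends to zero as $j\to\infty$, so $\zeta$ is smooth. It satisfies $|\zeta|\leq1/4$ and has $n_j$ zeros of slope $t_j$ for each $j$.

On $(\R/2\pi\mathbb Z)^2$ let $H=\{x_1=0\}$, with $\rho=x_1$ for $|x_1|\leq1$. Put
$$p=\xi_2+\zeta'(x_2)\xi_1,\qquad N=\zeta'(x_2),\qquad u=h^{-1/2}\chi(x_1-\zeta(x_2))\,\phi\Big(\frac{x_1-\zeta(x_2)}h\Big).$$
Here $\chi\in C_c^\infty((-1/4,1/4))$ equals $1$ near $0$, $\hat\phi\in C_c^\infty$ and $\norm{\phi}_{L^2}=1$. Then $p(x,hD)u=0$, $\norm{u}\sim1$, and $u$ is localised in a compact subset of $\{|x_1|\leq1/4\}$. A change of variables shows that, as $h\to0$, a zero of $\zeta$ with slope $t\neq0$ contributes $|f(t)|^2/|t|$ to $\norm{f(N)u}_{L^2(H)}^2$. Hence
$$\liminf_{h\to0}\norm{f(N)u}_{L^2(H)}^2\geq\sum_jn_j\frac{|f(t_j)|^2}{|t_j|}\geq\sum_j1=\infty.$$
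\end{example}

\begin{remark}
The loss in \eqref{bandtrace} is necessary even on a single band. In Example \ref{ex:weights} take $t_j>0$ and $\lambda=t_j=h^\alpha$, with $0<\alpha\leq1/3$. The $n_j$ crossings have width $h/t_j\ll l_j$, so the band $\nu\sim\lambda$ has trace at least $c\,n_j^{1/2}\lambda^{-1/2}$. A band estimate without loss is stated in \cite[Theorem 2.3]{T}, and a version of it is used in \cite{G}. The example shows that such an estimate needs a hypothesis limiting the number of crossings. We have not used it.
\end{remark}

The next example completes the proof of Theorem \ref{laplace}.

\begin{example}
On $S^2$, with longitude $\vartheta$ and latitude $\varphi$, let $H=\{\varphi=\zeta(\vartheta)\}$. Here $\zeta$ is smooth, $|\zeta|\leq1/4$, and $\zeta$ has infinitely many simple zeros, as in Example \ref{ex:weights}. Take the highest weight spherical harmonics
$$u=k^{1/4}e^{ik\vartheta}\cos^k\varphi,\qquad h^{-2}=k(k+1),$$
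for which $\norm{u}\sim1$. If $y$ is arc length on $H$, then $L=1-(hD_y)^2$.

Consider a zero of $\zeta$ with slope $t\neq0$. Let $\chi$ be a cutoff on $H$ that equals $1$ near this zero and has no other zero in its support. By Laplace's method, as $k\to\infty$,
$$\norm{\chi u}_{L^2(H)}^2\to\sqrt\pi\,\frac{(1+t^2)^{1/2}}{|t|},\qquad\norm{\big(hD_y-(1+t^2)^{-1/2}\big)\chi u}_{L^2(H)}\to0.$$
So for $\phi\in C_c^\infty((0,\infty))$ we have $\phi(L)\chi u=\phi\big(t^2/(1+t^2)\big)\chi u+o(1)$ in $L^2(H)$.

Given $m$ such zeros, choose $\phi$ with $0\leq\phi(r)\leq r^{1/4}$, and with equality at the $m$ values $r=t^2/(1+t^2)$. The operator $\phi(L)$ is pseudolocal, and each of these zeros contributes $\sqrt\pi$ in the limit. Thus
$$\liminf_{k\to\infty}\norm{\phi(L)(u|_H)}_{L^2(H)}^2\geq m\sqrt\pi.$$
If $G_h(r)=r^{1/4}$ for $r\geq2h$, then $|G_h|\geq\phi$ for small $h$. Since $m$ is arbitrary, $\norm{G_h(L)(u|_H)}_{L^2(H)}\to\infty$. This disproves the conjecture in \cite[Remark 1]{G}.
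\end{example}

The last example shows that the exponents of Theorem \ref{type} are attained.

\begin{example}\label{ex:polygon}
Let $(a_j,b_j)$ be finitely many distinct pairs of positive integers. Suppose that the boundary of the polygon they generate meets the diagonal at $(d,d)$, with $d>1$. Near the origin of $\R^2$ take
$$\rho=x_1,\qquad p=\xi_2+\sum_jx_2^{a_j-1}\xi_1^{b_j}.$$
For $a,b\geq1$, the nonzero brackets with $a$ copies of $p$ and $b$ copies of $\rho$ are $\pm\partial_{x_2}^{a-1}\partial_{\xi_1}^bp$. So $\mathcal P(0)$ is the given polygon. The pairs $(k,1)$ and $(1,l)$ give the situation of part (ii).

A supporting line at $(d,d)$ provides $\alpha,\beta\geq0$ with $\alpha+\beta=1/d$ and $\alpha a_j+\beta b_j\geq1$ for all $j$. Put $\Phi=\sum_jx_2^{a_j}\xi_1^{b_j}/a_j$. Let $\chi\geq0$ be a cutoff with small support, equal to $1$ near $0$, and set
$$u=\chi(x_1)\chi(x_2)\,h^{-\frac{1+\beta}2}\int e^{\frac ih(x_1\xi_1-\Phi)}\chi(h^{-\beta}\xi_1)\,d\xi_1.$$
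Then $u$ is an $O_{L^2}(h)$ quasimode localised near the origin, and $\norm{u}\sim1$ by Plancherel's theorem. For $x_1=0$ and $|x_2|\leq ch^\alpha$, with $c$ small, the phase $\Phi/h$ is small. So $|u|\gtrsim h^{(\beta-1)/2}$ there, and
$$\norm{u}_{L^2(H)}\gtrsim h^{\frac{\alpha+\beta-1}2}=h^{-\frac12+\frac1{2d}}.$$
\end{example}

\end{document}
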